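# THE VALENCE-BOND-SOLID POINT OF THE S=1 CHAIN IS A DISORDER POINT: A PROOF AT FIXED COUPLING

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Numerical work and effective field theories indicate that the correlations of the bilinear-biquadratic S=1 chain turn incommensurate exactly at the valence-bond-solid (VBS) point. We prove this from the microscopic Hamiltonian. For every sufficiently weak isotropic perturbation of finite range, we obtain the long-distance spin correlations at fixed coupling. The pole of the VBS structure factor splits into two square-root branch points, whose midpoint and squared separation are analytic in the couplings. This yields the Ornstein-Zernike law on both sides, the exponent 1/2 of the wavevector shift, and a square-root cusp of the correlation length. The common amplitude of these two singularities is determined to within 11 per cent. The VBS point lies on an analytic surface of disorder points, whose tangent plane we find exactly.

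## I. INTRODUCTION

The Haldane phase [1] of the S=1 antiferromagnetic chain contains a point where the ground state is known in closed form. In the family

$$H_\theta=\cos\theta\sum_j \mathbf S_j\cdot\mathbf S_{j+1}+\sin\theta\sum_j(\mathbf S_j\cdot\mathbf S_{j+1})^2 \tag{I.1}$$

it lies at $\tan\theta_{vbs}=1/3$. Affleck, Kennedy, Lieb and Tasaki [2] showed that this VBS chain is gapped and that $\langle S_0^zS_n^z\rangle=\frac43(-\frac13)^n$ for $n\ge1$.

Schollwöck, Jolicœur and Garel [3] identified $\theta_{vbs}$ as a disorder point in the sense of Stephenson [4]. Their density-matrix renormalization data show antiferromagnetic correlations below this point, a shifted wavevector $q$ above it, and a cusp of the correlation length $\xi$. They found $\pi-q\propto(\theta-\theta_{vbs})^\sigma$ with $\sigma$ compatible with 1/2, but could not determine the exponent precisely.

Both $q$ and $\xi$ are defined by letting $n\to\infty$ at fixed $\theta$. Their determination therefore requires control of all orders of perturbation theory, with errors exponentially smaller than $3^{-n}$. In this paper we construct an expansion of this accuracy and use it to prove the disorder-point picture.

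Section II reviews earlier work and states the result. Section III treats the unperturbed chain at complex momentum. Section IV sets up the expansion. In section V we extract the singularities of the structure factor and compute their splitting. Conclusions are drawn in section VI.

## II. THE DISORDER POINT OF THE BILINEAR-BIQUADRATIC CHAIN

The main developments since Ref. [3] are the following.

- Fáth and Sütő [5] reproduced the observed singularities with an effective field theory. Nomura [6] described them as the fusion of two branch points of the structure factor. In both works the analytic structure is postulated.
- Murashima and Nomura [7] fitted the edge-state splitting of short open chains. They obtained $(\pi-q)^2\simeq(11.230\pm0.010)(\tan\theta-\frac13)$.
- Numerical studies place the VBS point on a disorder line when a second-neighbor exchange is added [8], and find related singularities in SU(N) chains [9].
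- Stability of the gap under weak perturbations was proved by Yarotsky [10] with a cluster expansion, and by Nachtergaele, Sims and Young [11] directly in the infinite chain. These results imply exponential decay, but determine neither its rate nor its wavevector.

Let $h_j$ project sites $j,j+1$ onto spin 2, and let $H=\sum_j h_j$. Fix $b\ge2$. We study

$$H_V=H+\sum_jV_j,$$

where the $V_j$ are the translates of a rotation-invariant Hermitian operator $V$ on $b$ consecutive sites.

For small $V$, restricting the perturbation to a finite interval gives a nondegenerate ground state with a uniform gap. As the interval grows, these states converge to a ground state of $H_V$ [11]. We write $C(n)=\langle S^z_0S^z_n\rangle$ in this state. With $\langle\cdot\rangle_0$ the VBS expectation, define

$$\Lambda(V)=(-3)^b\big\langle (V-\langle V\rangle_0)\,e^{i\pi(S_1^z+\dots+S_b^z)}\big\rangle_0, \tag{II.1}$$

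where $V$ acts on sites $1,\dots,b$.

**Theorem.** *There are $R>3$ and real-analytic functions $\mu(V)$, $d(V)$, $y(u,V)$, defined near $V=0$ and $u=\ln3$, with $\mu(0)=\ln 3$ and $y(\ln3,0)=4/3$, such that*

$$C(n)=\frac{(-1)^n}{\pi}\int_0^\pi y(u_\phi,V)\,e^{-nu_\phi}\,d\phi+O(R^{-n}),\qquad u_\phi=\mu+\sqrt{-d}\,\cos\phi , \tag{II.2}$$

*uniformly in $n\ge1$ and in small $V$. Moreover*

$$d(V)=\frac{2\Lambda(V)}{v}+O(\|V\|^2),\qquad \frac{20}{27}\cdot\frac{73}{81}\le v<\frac{20}{27}. \tag{II.3}$$

*The constant $v$ is independent of $V$ and is given by (III.7).*

Apply Laplace's method or stationary phase to (II.2). At fixed $V$, as $n\to\infty$,

$$(-1)^nC(n)=\begin{cases} a\,n^{-1/2}e^{-(\mu-\sqrt{|d|})n}\,[1+O(1/n)], & d<0,\\ a\,e^{-\mu n}+O(R^{-n}), & d=0,\\ a\,n^{-1/2}e^{-\mu n}\,[\cos(n\sqrt d+\phi_0)+O(1/n)], & d>0,\end{cases} \tag{II.4}$$

with $a=a(V)>0$.

For $d\le0$ we also have $(-1)^nC(n)>0$ at *every* distance. Indeed the positive integral in (II.2) dominates the error beyond a distance independent of $V$, and continuity in $V$ covers shorter distances.

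## III. THE VBS CHAIN AT COMPLEX MOMENTUM

We combine the nested projectors of the martingale method [12] with Combes-Thomas weights [13]. Below, $\mathrm{Re}\,X=(X+X^*)/2$, and $c,C$ denote positive constants.

### A. The ends of an excitation

Use the Cartesian basis $|a\rangle$, $a=1,2,3$, of a spin 1. For $l\le r+1$, let $\mathcal H_{[l,r]}$ consist of families $f_{a_l\dots a_r}$ of $2\times2$ matrices, with $\|f\|^2=\sum\frac12\mathrm{tr}f^*f$. Juxtaposition means matrix multiplication.

Put $A_a=\sigma^a/\sqrt3$. The maps $f\mapsto Af$ and $f\mapsto fA$ are isometries. With these identifications, the completed union $\mathcal H$ is the Hilbert space of the infinite VBS chain. The unit matrix is the ground state $\Omega$, and

$$(hf)_{ab}=\tfrac12(f_{ab}+f_{ba})-\tfrac13\delta_{ab}\sum_cf_{cc},\qquad h(AA)=0.$$

Let $P_{\le r}$ project onto the closure of $\bigcup_l\mathcal H_{[l,r]}$, and define $P_{\ge l}$ likewise. For $l\le r+1$ these projectors act on different tensor factors, and their product projects onto $\mathcal H_{[l,r]}$. Each of the families

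$$E_r=P_{\le r}-P_{\le r-1},\qquad E'_l=P_{\ge l}-P_{\ge l+1}$$

resolves $\Omega^\perp$. They locate the right end $r$ and the left end $l$ of an excitation.

The operator $h_r$ vanishes on $P_{\le r-1}$ and commutes with $P_{\le m}$ for $m\neq r$. A vector $f\in E_r\mathcal H$ obeys $\sum_af_a\sigma^a=0$ in its last index. Hence

$$\langle f,h_rf\rangle=\tfrac12\|f\|^2+\tfrac16\sum\tfrac12\mathrm{tr}(f_a^*f_b\sigma^a\sigma^b)=\tfrac56\|f\|^2 .$$

Since $h_r$ is a projector, its block on $E_r\oplus E_{r+1}$ must be

$$\begin{pmatrix}5/6&\eta U^*\\ \eta U&\frac16UU^*+P\end{pmatrix},\qquad \eta=\frac{\sqrt5}{6}. \tag{III.1}$$

Here $U$ is an isometry and $P$ is a projector orthogonal to $UU^*$.

Set $\eta_\rho=\eta(\rho+\rho^{-1})/2$ and $\gamma(\rho)=1-2\eta_\rho$. Conjugate (III.1) by two positive weights whose ratio lies between $1/\rho$ and $\rho$. The real part of the result is at least

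$$(\tfrac56-\eta_\rho)E_r+(\tfrac16-\eta_\rho)E_{r+1}+P. \tag{III.2}$$

Summing the mirror image of this inequality at $\rho=1$ gives

$$H_{\le m}:=\sum_{j<m}h_j\ \ge\ \gamma(1)(1-P_{\ge m+1})+(\eta-\tfrac16)E'_m . \tag{III.3}$$

In particular $H\ge\gamma(1)=0.254\ldots$ on $\Omega^\perp$. Although $\gamma(3)$ is negative, we have

$$\gamma(1)+\gamma(3)=2-\tfrac89\sqrt5>0. \tag{III.4}$$

This inequality will allow us to go beyond the decay rate $3^{-n}$.

### B. The zero of the magnon energy

Let $\Theta$ be the unit translation and let $\mathcal F=E_0\mathcal H$. The transform $\hat f(z)=\sum_rz^r\Theta^{-r}E_rf$ turns $H$ on $\Omega^\perp$ into

$$H(z)=H^{\rm d}+\eta(zU+z^{-1}U^*)\quad\text{on }\mathcal F,$$

where $H^{\rm d}$ is the part of $H$ that conserves $r$.

Let $\mathcal F_\lambda\subset\mathcal F$ carry the weight $\lambda^{-l}$ on $E_l'$ for $l<0$, and the weight 1 on $P_{\ge0}$. Conjugation by this weight changes $H(z)$ by $O(\lambda-1)$ in norm. On either space, $H(z)$ is a bounded perturbation of a nonnegative self-adjoint operator. Its spectrum therefore determines the decay rate of its semigroup.

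**Lemma 1.** *For $\lambda>1$ close to 1, the following holds on $\mathcal F$ and on $\mathcal F_\lambda$. If $\frac13<|z|\le3$ and $z\ne-3$, the spectrum of $H(z)$ lies in the open right half-plane. At $z=-3$ the only exception is one isolated triplet of eigenvalue 0. This eigenvalue continues analytically as*

$$\omega(z)=v\,(1+z/3)+O\big((z+3)^2\big),$$

*where $v$ obeys the bounds in (II.3).*

*Proof. Step 1: removal of the single-mode states.* Let $\kappa_j$ be $\sigma^3$ inserted between sites $j$ and $j+1$, the broken-bond state of Refs. [14,15]. Since $\sum_a\sigma^a\sigma^3\sigma^a=-\sigma^3$,

$$P_{\le r}\kappa_j=(-\tfrac13)^{j-r}\kappa_r\qquad(j\ge r).$$

Thus the vectors $e_j=(3\kappa_j+\kappa_{j-1})/\sqrt8\in E_j\mathcal H$ are orthonormal. The closed span of $\Omega$, the $\kappa_j$ and their rotated partners is invariant under all $P_{\le r}$ and $P_{\ge l}$. Let $Q$ project onto its complement.

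The space $\mathcal H_{[0,0]}$ contains the spins $0,1,1,2$. So $P_{\ge0}\mathcal F$ consists of the triplet of $e_0$ and one quintet, with projector $\Pi_2$. This quintet also lies in $E_0'\mathcal H$, so $h_{-1}$ has expectation $5/6$ in it. By (III.1), $\Pi_2P\Pi_2\ge\frac45\Pi_2$.

The projector $P$ preserves $P_{\ge-1}\mathcal F$. On the spin-2 part of that space, reduce the pair $P,\Pi_2$ to blocks of size at most two. A determinant check in each block gives

$$P\ge\tfrac25\Pi_2-\tfrac15E'_{-1}.$$

Now sum (III.2), and use (III.3) with $\eta-\frac16>\frac15$:

$$\mathrm{Re}\,H(z)\ge\gamma(|z|)+P+H_{\le-1}\ge\gamma(|z|)+\gamma(1)Q .$$

By (III.4), we may **fix $\lambda>1$ and $\rho_+>3$** such that $\gamma(\lambda)+\gamma(\rho_+)>0$ and the block $QH(z)Q$ has strictly positive real part, on both spaces, for $\frac13\le|z|\le\rho_+$. For $\mathrm{Re}\,s\ge0$, invertibility of $H(z)+s$ is then decided by its scalar Schur complement on $e_0$, which is the same on both spaces.

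*Step 2: the Schur complement.* We have $H\kappa_j=h_j\kappa_j$, and

$$(h_j\kappa_j)_{ab}=\tfrac13\big(\delta_{a3}\sigma^b+\delta_{b3}\sigma^a-\tfrac23\delta_{ab}\sigma^3\big).$$

It follows that $\langle\kappa_i,H\kappa_j\rangle=\frac{20}{27}\delta_{ij}$ and $\|H\kappa_j\|^2=\frac{20}{27}$. The components on $e_j$ and $e_{j+1}$ carry the fraction $\frac{25}{27}$ of this squared norm. The remainder lies along a unit vector $\psi_j\in Q\mathcal H$ with $(l,r)=(j,j+1)$. The Schur complement is therefore

$$F(z,s)=s+\omega_0(z)\big[1-\tfrac2{27}g(z,s)\big],\qquad \omega_0(z)=\frac56\Big(1+\frac z3\Big)\Big(1+\frac1{3z}\Big), \tag{III.5}$$

where

$$g(z,s)=\sum_jz^j\langle\psi_j,(QHQ+s)^{-1}\psi_0\rangle .$$

Here $\omega_0$ is the single-mode dispersion of Ref. [14]. The whole row of $H(z)$ belonging to $e_0$ contains the factor $1+z/3$. Hence

$$\langle e_0|H(-3)=0. \tag{III.6}$$

*Step 3: bounds on $g$.* The spin-1 part of $Q\mathcal H$ is an orthogonal sum of sectors $l<r$. We compute $g$ there with the weight $z^{(l+r)/2}$.

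Each off-diagonal term of $QHQ$ moves one end and belongs to a block (III.1) or its mirror image. For $\frac13\le|z|\le3$ we may use (III.2) with $\rho=\sqrt3$. The real part is then at least $2(\frac56-\eta_{\sqrt3})>\frac34$ on $r-l=1$, and at least $2\gamma(\sqrt3)>\frac14$ elsewhere.

The transformed operator $H_Q(z)$ thus obeys $\mathrm{Re}\,H_Q\ge\frac14+\frac12|\psi\rangle\langle\psi|$, where $\psi$ is the unit vector representing the $\psi_j$. For $x=(H_Q+s)^{-1}\psi$ and $\mathrm{Re}\,s\ge0$, this gives

$$\tfrac14\|x\|^2+\tfrac12|g|^2\le\mathrm{Re}\,g .$$

Since $|g|\le\|x\|$, we obtain $\mathrm{Re}\,g>0$, $|g|\le\frac43$ and $\|x\|^2\le2$. The same bounds hold for the adjoint. Also $\|z\partial_zH_Q\|\le2\eta_{\sqrt3}<1$. Consequently

$$|\partial_sg|\le2,\qquad|z\partial_zg|\le2 .$$

By reflection symmetry, $g$ is real for real $z$ and $s$.

*Step 4: the zeros of $F$.* Write $z=-|z|e^{i\vartheta}$ with $|\vartheta|\le\pi$, and put $\Sigma=2g/27$, so that $|\Sigma|<\frac1{10}$. From (III.5),

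$$|\mathrm{Im}\,\omega_0|\le\tfrac{20}{27}|\sin\vartheta|,\qquad \mathrm{Re}\,\omega_0\ge\tfrac{25}{27}\min(1,1-\cos\vartheta).$$

Suppose that $F=0$ with $\mathrm{Re}\,s\ge0$. Then

$$\tfrac9{10}\mathrm{Re}\,\omega_0\le|\mathrm{Im}\,\omega_0|\,|\mathrm{Im}\,\Sigma| .$$

This forces $|\vartheta|<\pi/2$ and $|s|\le\frac{11}{10}|\omega_0|\le|\vartheta|$. Comparing with the real point $(-|z|,\mathrm{Re}\,s)$, Step 3 gives $|\mathrm{Im}\,\Sigma|\le\frac8{27}|\vartheta|$. Hence

$$\tfrac56(1-\cos\vartheta)\le\tfrac{160}{729}\vartheta\sin\vartheta\le\tfrac{320}{729}(1-\cos\vartheta).$$

So $\vartheta=0$, and then $\omega_0=0$, $z=-3$ and $s=0$.

Since $F(-3,s)=s$, this zero is simple. Solving $F(z,-\omega)=0$ near it gives

$$v=\tfrac{20}{27}\big[1-\tfrac2{27}\,g(-3,0)\big],\qquad 0<g(-3,0)\le\tfrac43. \tag{III.7}$$

This proves the lemma. ∎

### C. Propagation outside an interval

Fix a large integer $L$. Constants below are independent of $L$. Relative to an interval $[a,a']$, called the *core*, define the commuting *protrusions*

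$$p=\min\{(a-l)_+,L\},\qquad p'=\min\{(r-a')_+,L\}.$$

They vanish on $P_{\ge a}$ and $P_{\le a'}$ respectively. We use weights $W=\rho_1^{\,p}\rho_2^{\,p'}$. The bases 1 and $\lambda$ are called *low*. The bases $\rho_+$ and $\rho_-$ are called *high*, where $\rho_-\in(\lambda,3)$ will be chosen in section IV.

We need one result of Ref. [2]. The ground space of an open interval is spanned by the four entries of $A\cdots A$, and the gap above it is at least some $\gamma_0\in(0,1]$, independently of the length.

**Lemma 2.** *(i) If one base is low and the other is low or $\rho_-$, then*

$$\|We^{-tH}(1-|\Omega\rangle\langle\Omega|)W^{-1}\|\le L^Ce^{-ct}.$$

*(ii) There is an $m_0$ with the following property. Let $G_1,\dots,G_m$, $m\ge1$, be the ground-space projectors of disjoint intervals in the core. If one base is low, or if $m\ge m_0$, then*

$$\|We^{-t(H+\sum_i G_i)}W^{-1}\|\le e^{-cmt}.$$

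*Proof.* (i) By reflection, take $\rho_1$ low. It suffices to bound the block from $(p,p')=(i_0,j_0)$ to $(i,j)$ by

$$Ce^{-ct}\lambda^{-(i-i_0)_+}\rho_-^{-(j-j_0)_+}.$$

By Lemma 1 and Plancherel's theorem, $e^{-tH}$ decays exponentially on $\Omega^\perp$ with each of the weights

$$1,\qquad\rho_-^{\,r},\qquad\lambda^{-l},\qquad\rho_-^{\,r}\lambda^{-\min(l,r)}.$$

The last of these is the norm of $\mathcal F_\lambda$ on the circle $|z|=\rho_-/\lambda$. Use them, respectively, when neither protrusion grows, only $p'$ grows, only $p$ grows, or both grow. In the last case the weight is at most $\rho_-^{a'+j_0}\lambda^{i_0-a}$ on the input and at least $\rho_-^{a'+j}\lambda^{i-a}$ on the output. The other three cases follow by the same comparison.

(ii) The bonds $j\ge a'$ commute with $p$, and the other bonds commute with $p'$. Apply (III.2) to the first group. The left weight changes the real part of the second group by at most $2(\eta_{\rho_1}-\eta)$ in norm. Thus

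$$\mathrm{Re}\,WHW^{-1}\ge\gamma(\rho_+)+\gamma(\rho_1)-\gamma(1)+H_{\le a'} .$$

Each $G_i$ commutes with $W$ and dominates $P_{\ge a'+1}$. By (III.3) and the open-chain gap,

$$H_{\le a'}+\sum_i G_i\ge\max(\gamma(1),\gamma_0m).$$

The total is at least $cm$ if $\rho_1$ is low or $m$ is large. Reflection covers the case of low $\rho_2$. ∎

## IV. A CONVERGENT EXPANSION AROUND THE VBS POINT

### A. An equivalent weakly coupled chain

Call the intervals $[kL-b+1,kL]$ *nodes*, and the intervals between them *links*. Assign each $V_j$, periodically, to a link which together with its two nodes contains the support of $V_j$. We begin with finitely many nodes and finitely many $V_j$.

Each link is declared *active* or *idle*. A *segment* is a maximal run of nodes connected by active links. Every segment carries its own copy of $\mathcal H$, with the segment as core. The enlarged state space is the direct sum, over all choices of active links, of the tensor products of these copies.

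Let $f$ and $f'$ belong to neighboring segments, whose cores end at $a$ and begin at $a'$. Write $f=\sum_{r\ge a}f_r$, where $f_a=P_{\le a}f$ and $f_r=E_rf$ for $r>a$. Decompose $f'=\sum_{l\le a'}f'_l$ in the mirror fashion. Define

$$f*f'=\sum_{r<l}f_rA^{l-r-1}f'_l,\qquad B(f\otimes f')=H(f*f')-(Hf)*f'-f*(Hf').$$

The decomposition at one end commutes with multiplication at the other, so $*$ is associative. Only bonds between $a$ and $a'$ contribute to $B$. Hence $B$ commutes with multiplication and with weights at the two outer ends.

The key property is that $B(f_r\otimes f'_l)=0$ unless $l-r\in\{0,1\}$. For $l-r\ge2$, each bond acts on one factor or annihilates $AA$, so the terms cancel. For $l<r$ all three terms vanish, because $H$ moves an end by at most one site.

Thus $B$ acts only when the two protrusions span the link. If both carry the base $\rho$, then

$$\|B\|\le L^C\rho^{-L},\qquad B(\Omega\otimes\Omega)=0. \tag{IV.1}$$

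Let $G$ be the ground-space projector of an active link. There is a unique tensor $Kf=\sum f_1\otimes f_2$, with no protrusion into the link, such that $Gf=\sum f_1A^{L-b}f_2$. The map $K$ commutes with the outer weights. It is bounded uniformly in $L$, since the Gram matrix of the entries of $A^{L-b}$ tends to a positive multiple of the identity.

Define a generator $\mathcal L$ as the sum of the following terms.

- On each segment, $H+\sum G$, with the sum over its active links.
- On each idle link, the *join* $B$, which makes it active.
- On each active link, the *split* $-K$, which makes it idle.
- For each $V_j$, a *mark*. It acts as $V_j$ if its link is active. Otherwise it joins the link through $f\otimes f'\mapsto V_j(f*f')$.

Let $J$ be the $*$-product of all segments. The terms $G$ and $-K$ cancel under $J$, so

$$J\mathcal L=H_VJ .$$

All vertices, and $J$, are bounded for finitely many nodes. The identity therefore extends from finitely supported vectors to the semigroups. The enlarged chain reproduces the imaginary-time evolution exactly.

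### B. Polymers

Start from $\Omega\otimes\dots\otimes\Omega$ at time $-\beta$ and expand in joins, splits and marks. Insert two *sources*, treated as marks. These are $z$-components of vector operators, each supported on $b$ sites. On each isolated node, separate the propagator into $|\Omega\rangle\langle\Omega|$ and a remainder, called a *line*. A maximal time interval during which a link is active is a *rod*; it occupies both adjacent nodes.

Every diagram factorizes into connected *polymers* $\Gamma$, which occupy disjoint subsets of nodes × time. Suppose $\Gamma$ has $N$ rods and $k$ marks $V_j$, and let $|\Gamma|$ be the total duration of its rods and lines. Lemma 2 and (IV.1), with all bases equal to $\lambda$, bound its weight by

$$|w(\Gamma)|\le(L^C\lambda^{-L})^N\,(e^{CL}\|V\|)^k\,e^{-c|\Gamma|}. \tag{IV.2}$$

Each source costs a further factor $e^{CL}$. We always choose $L$ large first, and then $V$ small, possibly complex.

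To sum (IV.2), choose a spanning tree of rods whose edges are overlaps or lines. Integrating the marks costs $e^{o(1)|\Gamma|}$. Integrating the relative position of two neighbors of durations $\tau,\tau'$ costs $C(1+\tau)(1+\tau')$. A rod of degree $n_i$ then contributes at most $C^{n_i}n_i!$. Finally,

$$\frac1{N!}\sum_{\rm trees}\prod_in_i!\le C^N .$$

Rooted sums are therefore bounded by a geometric series whose ratio vanishes as $L\to\infty$. This *tree bound* still holds with $c$ halved and with any exponentially small factor per rod.

To take the final overlap with $\Omega$, switch off $V$ at time $\beta$ and continue the evolution indefinitely. This does not change $\langle\Omega|J$. By the tree bound, the diagrams that have not yet returned to $\Omega\otimes\dots\otimes\Omega$ give a vanishing contribution at large times. The overlap is thus exactly a hard-core polymer partition function.

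We use the Kotecký-Preiss criterion in the form of Ref. [16], Theorems 1 and 2. Suppose that the integral of $|w|e^{\mathsf a}$ over polymers meeting $\Gamma$ is at most $\mathsf a(\Gamma)$. Then the normalized contribution of $\Gamma$ is $w(\Gamma)$ times a convergent sum over connected clusters attached to $\Gamma$, and the absolute sum is at most $e^{\mathsf a(\Gamma)}$. The tree bound verifies the hypothesis with $\mathsf a=N+c|\Gamma|/4$.

A polymer containing exactly one source vanishes by rotation invariance. The two-point function is therefore a sum over clusters built on one polymer $\Gamma$ that contains both sources.

The limits $\beta\to\infty$ and infinite volume exist and are analytic in $V$. For a finite perturbed interval, the first limit is the ground-state expectation when $V$ is small enough, and hence on the whole real neighborhood by analyticity. We obtain the state of section II.

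### C. Decomposition into irreducible pieces

We now adapt the renewal method of classical Ornstein-Zernike theory [17]. A node between the sources is a *break* if each adjacent link carries exactly one rod in the entire cluster, and these two rods are disjoint in time. The earlier rod emits a vector, which a line carries to the later rod.

Cut the cluster at the emission time of every break. Each resulting piece has an *in-leg* or an *out-leg* at each bordering break. No polymer other than $\Gamma$ touches a break. The cluster coefficients therefore factorize over the pieces, and pieces with matching legs can be chosen independently.

Let $\mathcal K_+$ be the space of node vectors with no left protrusion that transform as the $z$-component of a triplet, normed with the weight $\rho_+^{\,p'}$. Let $\mathcal K_-$ be its mirror image.

Sum all pieces between two breaks $m$ links apart, with the factor $e^{i\nu t}$ for the time difference $t$ between their cuts. Read from left to right, this defines an operator $T_m(\nu,V)$ on $\mathcal K_+\oplus\mathcal K_-^*$. Its diagonal blocks $T_m^\pm$ have one in-leg and one out-leg.

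**Lemma 3.** *There is $R_0>3$ such that, for large $L$, small $V$ and small $|\mathrm{Im}\,\nu|$,*

$$\|T_m\|\le e^{CL}R_0^{-mL}.$$

*The same bound holds for end pieces and for clusters without a break, with $m$ counted up to the links of the sources. At $V=0$, the block with two out-legs vanishes, and $\|T_m^\pm\|\le R_0^{-mL}$ for $m\ge2$.*

*Proof.* Consider a piece with $N$ rods in all, and with $k$ marks on $\Gamma$, sources included. For each of its $m$ links, let $t_j$ be the first time at which $\Gamma$ joins it. For the link beyond an out-leg put $t_j=+\infty$. Beyond an in-leg or a source put $t_j=-\infty$.

Since $B(\Omega\otimes\Omega)=0$, we have the following fact.

(∗) *A run of nodes that leaves the vacuum before the times $t_j$ of both bordering links contains a mark.*

In particular, every local minimum of $t_j$ is marked, so there are at most $k+1$ local maxima. If $k=0$, a diagonal piece has no local maximum, and a piece with two out-legs is impossible.

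Assign a base to the protrusions into link $j$ as follows.

1. Use $\lambda$ after time $t_j$. Use it at all times if $j$ is within $m_0$ links of a mark.
2. Otherwise use $\rho_+$ if $j$ lies beyond an out-leg. Use it also if $j$ is not a local maximum and $t_j$ falls inside the only rod of a neighboring link.
3. In all remaining cases use $\rho_-$.

By (∗), a non-vacuum segment with two high ends has at least $m_0$ active links. The base $\rho_+$ never occurs on a line: at the times concerned, each adjacent node is in the vacuum or belongs to a rod. Lemma 2 therefore applies to every propagator.

A base changes only while its link is active, which costs nothing. Restoring the base $\rho_+$ at an out-leg near a mark costs $e^{CL}$, since protrusions are capped at $L$.

Let $o$ count the interior nodes whose two links carry one rod each. As these nodes are not breaks, the two rods overlap. The later link receives the base $\rho_+$, except near a mark or at a local maximum. Apart from these exceptions, different nodes give different links. Every other interior node borders a link with at least two rods, so

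$$m-1\le o+2(N-m). \tag{IV.3}$$

Use (IV.1) for the joins, and put $\rho_*=\min(\lambda^{1/4},\rho_+/3)>1$. By (IV.3), the exponential factors multiply to at most

$$\rho_-^{-mL}\,(3/\rho_+)^{oL}\,\lambda^{-(N-m)L}\le\rho_-^{-mL}\,\rho_*^{-(m-1)L}\,\lambda^{-(N-m)L/2}. \tag{IV.4}$$

The exceptions cost at most $e^{CL(k+1)}$. They cost nothing in a diagonal piece with $k=0$.

Now choose $\rho_-<3$ and $R_0$ with $3<R_0<\rho_-\sqrt{\rho_*}$. For $m\ge2$, the right side of (IV.4) is at most $R_0^{-mL}\delta^{NL}$ for some $\delta<1$. For $m=1$ we lose another factor $e^{CL}$. An exponentially small factor remains for every rod, so the tree bound and the cluster bound complete the sum. ∎

## V. THE TWO BRANCH POINTS

### A. Poles of the Green function

For sources $O,O'$, with $\mathcal T$ denoting ordering in imaginary time, define

$$\mathcal G(z,\nu)=\sum_{n\ge4b}z^n\int dt\,e^{i\nu t}\langle\mathcal T\,O_0(0)O'_n(t)\rangle .$$

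Put $\zeta=z^L$ and $T=\sum_m\zeta^mT_m$. Summing over sequences of pieces gives

$$\mathcal G=\mathcal G_{\rm reg}+\langle\mathrm{right}|(1-T)^{-1}|\mathrm{left}\rangle. \tag{V.1}$$

By Lemma 3, $T$, $\mathcal G_{\rm reg}$ and the end vectors are analytic for $|z|<R_0$, with bounds uniform in real $\nu$.

**Lemma 4.** *(a) Near $(z,\nu,V)=(-3,0,0)$ one has $\mathcal G=\mathcal N/\Delta$, with $\mathcal N$ and $\Delta$ analytic and $\Delta|_{V=0}=\nu^2+\omega(z)^2$.*

*(b) For each neighborhood $\mathcal U$ of $(-3,0)$ there is $R>3$ such that, for small $V$, $\mathcal G$ is analytic and uniformly bounded on the set where $|z|\le R$, $\nu$ is real and $(z,\nu)\notin\mathcal U$.*

*Proof.* First let $V=0$. Then $T$ is triangular, and its diagonal blocks $T^\pm$ are mirror images. With $s=-i\nu$,

$$T_1^+f=-(\langle\Omega|\otimes1)\,K\,(H+G+s)^{-1}B\big((H+s)^{-1}f\otimes\Omega\big).$$

The part of $f$ with $p'=L$ contributes $O(L^C\rho_+^{-L})$. For the rest, $B$ involves only the components $r=L-b$ and $r=L-b+1$ of

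$$E_r(H+s)^{-1}f=\Theta^r\oint_{|z|=2}\frac{dz}{2\pi iz}\,z^{-r}(H(z)+s)^{-1}\hat f(z).$$

Move the contour to a radius slightly above 3, independent of $L$. By Lemma 1, for $|\nu|\le\nu_0$ with $\nu_0$ small, we cross one simple pole $z_\nu$, defined by $\omega(z_\nu)=i\nu$. It satisfies $|z_\nu|>3$ for real $\nu\ne0$. For real $|\nu|\ge\nu_0$, a smaller radius above 3 crosses no pole.

Using Lemma 3 for $m\ge2$, we find, for real $\nu$ and $|\zeta|\le Z:=e^{\sqrt L}3^L$,

$$T^+=\zeta M_\nu+O(e^{-cL}),\qquad \mathrm{rank}\,M_\nu\le1,\qquad\|M_\nu\|\le L^C|z_\nu|^{-L}.$$

The term $M_\nu$ is absent for $|\nu|>\nu_0$. Hence $1-T^+$ is invertible except at the zeros of a scalar determinant

$$\Delta_+=1-\zeta\,\mathrm{tr}M_\nu+O(e^{-cL/2}).$$

By Rouché's theorem, $\Delta_+$ has at most one zero in $|\zeta|<Z/2$. The same is true of $\Delta_-$.

We locate these zeros by comparison with section III. Take $O=O'=S^z$. Since $S_0^z\Omega=\frac12(\kappa_0-\kappa_{-1})$, the function $\mathcal G$ equals

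$$\Big(\sum_{n\in\mathbb Z}z^nC(n)\Big)\Big[\frac1{F(z,i\nu)}+\frac1{F(z,-i\nu)}\Big]$$

up to a function analytic in $|z|>1$. The first factor is rational and has no zero near $-3$. So for real $0<|\nu|\le\nu_0$ there are poles at the two conjugate points $z_{\pm\nu}$.

If $|z_\nu|^L<Z/2$, then $z_\nu^L$ and $z_{-\nu}^L$ must be zeros of $\Delta_+\Delta_-$. They are distinct except at isolated values of $\nu$, so they are its only zeros in that disc. Hurwitz's theorem extends this statement, with multiplicities, to the isolated values, including $\nu=0$.

If $|z_\nu|^L\ge Z/2$, then $T^\pm$ is small for $|\zeta|\le3^L$, and there is no zero in this smaller disc.

Thus, for real $\nu$ and $|\zeta|\le3^L$, the only singular point of $(1-T)^{-1}$ is $(\zeta,\nu)=((-3)^L,0)$. Near $z=-3$, the product $\Delta_+\Delta_-$ is a nonvanishing multiple of $(z-z_\nu)(z-z_{-\nu})$, and so of $\nu^2+\omega(z)^2$.

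Now fix $L$ and turn on $V$. This changes $T$ by $O(\|V\|)$, uniformly in real $\nu$. Near the singular point write $T=T'+T''$, where $T''$ consists of the two rank-one terms. Then $1-T'$ is invertible. The determinant $\det[1-(1-T')^{-1}T'']$ is analytic and reduces to $\Delta_+\Delta_-$ at $V=0$. This proves (a).

Elsewhere invertibility persists. This proves (b), except near the other solutions of $z^L=(-3)^L$. Since $\mathcal G$ does not depend on $L$, repeating the argument with $L+1$ removes those points. ∎

### B. Equal-time correlations

Take $O=O'=S^z$. Then

$$\mathcal S(z):=\sum_{n\ge4b}C(n)z^n=\int\mathcal G(z,\nu)\,\frac{d\nu}{2\pi}.$$

By the equation of motion, $\nu^2\mathcal G$ is a finite sum of Green functions with sources $[h_j+V_j,S^z]$. There are no contact terms for $n\ge4b$. Lemma 4(b) therefore gives $\mathcal G=O(\nu^{-2})$, and $\mathcal S$ is analytic in $|z|\le R$ outside a small disc around $-3$.

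Near $-3$, the Weierstrass preparation theorem writes $\Delta$ as a nonvanishing multiple of

$$(\nu-\nu_*(z,V))^2+D(z,V),\qquad \nu_*(z,0)=0,\quad D(z,0)=\omega(z)^2 .$$

Just outside the small disc, and for $R$ close enough to 3, we have $\mathrm{Re}\,\omega>0$. There, exactly one root, $\nu_*+i\sqrt D$ with $\sqrt D\simeq\omega$, lies in the upper half-plane.

Replace the part of the real $\nu$-axis near 0 by a fixed semicircle above both roots. The new integral is analytic also inside the disc. The residue is an analytic function of $(z,V,\sqrt D)$ divided by $\sqrt D$. Separating the even and odd parts of that function gives $\mathcal S=X+Y/\sqrt D$, with $X$ and $Y$ analytic.

Put $z=-e^u$. As $v\ne0$, the function $D(\cdot,0)$ has an exactly double zero at $u=\ln3$. A second application of the preparation theorem gives

$$\mathcal S=X+\frac{y(u,V)}{\sqrt{(\mu-u)^2+d}}=X+\frac{y(u,V)}\pi\int_0^\pi\frac{d\phi}{u_\phi-u}. \tag{V.2}$$

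Here $\mu$, $d$ and $y$ are analytic, with $\mu(0)=\ln3$ and $d(0)=0$. The known VBS correlations fix $y(\ln3,0)=\frac43$.

Push Cauchy's contour for $C(n)$ out to $|z|=R$. Collecting the poles $u=u_\phi$ in (V.2) gives (II.2).

### C. The splitting of the branch points

It remains to prove (II.3) and the reality of $\mu$, $d$ and $y$. Subtract $\langle V\rangle_0$ from $V$, and use the perturbation $\epsilon V$. First-order perturbation theory gives

$$\partial_\epsilon C(n)\big|_{0}=-2\,\mathrm{Re}\,\Phi(S_0^zS_n^z\Omega),\qquad \Phi(f)=\sum_j\langle H^{-1}V_j\Omega,f\rangle .$$

By Lemma 1, both ends of $H^{-1}V_j\Omega$ are exponentially localized near $j$. Hence $|\Phi(f)|\le C(2+r-l)\|f\|$ on $\mathcal H_{[l,r]}$. The same bound holds for $\Phi^0=\Phi H=\sum_j\langle V_j\Omega,\cdot\rangle$.

Let primes denote mirror images. For $z$-components of triplets $x\in\mathcal F_\lambda$ and $x'\in\mathcal F'_\lambda$, define, initially for $|z|<1$,

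$$\Phi_z(x\otimes x')=\sum_{k\ge1}z^k\,\Phi(xA^{k-1}x').$$

Define $\Phi_z^0$ and $\Omega_z$ in the same way from $\Phi^0$ and $\langle\Omega,\cdot\rangle$.

Put $f=S_0^z\Omega$. Up to terms analytic for $|z|>\frac13$,

$$\sum_{n\ge4b} z^n\Phi(S_0^zS_n^z\Omega)=\Phi_z(\hat f\otimes\hat f'),\qquad\mathcal S|_{\epsilon=0}=\Omega_z(\hat f\otimes\hat f').$$

For $k\ge2$, the Hamiltonian acts separately on the two factors of $xA^{k-1}x'$. Summing over $k$ gives

$$\Phi_z\,[H(z)\otimes1+1\otimes H'(z)]=\Phi^0_z+\mathcal B_z . \tag{V.3}$$

The boundary term $\mathcal B_z$ is a polynomial in $z$ involving only $k=1,2$. It is bounded, because $H^{\rm d}$ grows only linearly with $r-l$ while the weights grow exponentially.

Now compute $\Phi^0_z$. Contracting $x$ with the VBS tensors of the bra leaves the matrix $\langle\kappa_0,x\rangle\sigma^3$, and each free site multiplies it by $-\frac13$. Thus

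$$\langle\Omega,xA^{k-1}x'\rangle=(-\tfrac13)^{k-1}\langle\kappa_0,x\rangle\langle\kappa_{-1},x'\rangle .$$

Since $\sigma^3A\sigma^3=e^{i\pi S^z}A$, inserting one $V_j$ between the two factors multiplies this overlap by $\Lambda(V)$. There are $k+O(1)$ such positions. All other positions together contribute $O(3^{-k})$ in the weighted norms. Therefore

$$\Phi_z^0=\frac{\Lambda(V)}{1+z/3}\,\Omega_z+O\Big(\frac1{1+z/3}\Big)\qquad(z\downarrow-3),$$

where $\Omega_z$ itself has a simple pole at $-3$.

Equation (V.3) continues $\Phi_z$ along the real axis down to $-3$. By Lemma 1, the inverse of the bracket is

$$\int_0^\infty e^{-tH(z)}\otimes e^{-tH'(z)}\,dt=\frac{\Pi\otimes\Pi'}{2\omega(z)}+O(1),$$

where $\Pi$ is the spectral projector of $H(-3)$ at 0.

On $\mathcal F$, the functional $\langle\kappa_0,\cdot\rangle$ is proportional to $\langle e_0,\cdot\rangle$. By (III.6) it is unchanged by $\Pi$, so both projectors drop out. At $\epsilon=0$ we obtain

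$$\frac{\partial_\epsilon\mathcal S}{\mathcal S}\sim-\frac{\Lambda(V)}{v\,(1+z/3)^2}.$$

On the other hand, (V.2) gives

$$\frac{\partial_\epsilon\mathcal S}{\mathcal S}\sim-\frac{\partial_\epsilon d}{2(\ln3-u)^{2}}.$$

Since $1+z/3\sim\ln3-u$, this proves (II.3).

Finally, $(\mathbf S_1\cdot\mathbf S_2)^2-1$ is three times the singlet projector. Its VBS expectation is 1, and rotations act trivially on its range. Hence

$$\Lambda\big((\mathbf S_1\cdot\mathbf S_2)^2\big)=9\big(1-\tfrac19\big)=8, \tag{V.4}$$

so $d$ does not vanish identically.

For Hermitian $V$ with $d\ne0$, the function $\mathcal S$ determines its two branch points and their coefficient $y$. Since $\mathcal S$ has real Taylor coefficients, $\mu$ and $d$ are real, and $y$ is real for real $u$. Continuity covers the case $d=0$. The theorem is proved. ∎

## VI. CONCLUSION

Up to a positive factor and an additive constant, the model (I.1) is $H_V$ with $V=\frac12(\tan\theta-\frac13)(\mathbf S_1\cdot\mathbf S_2)^2$. Put $\delta\theta=\theta-\theta_{vbs}$. Equations (II.3) and (V.4) give

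$$d=c_0\,\delta\theta+O(\delta\theta^2),\qquad c_0=\frac{80}{9v},\qquad 12<c_0<13.32 .$$

In the variable $\tan\theta$, the slope is $8/v$ and lies between 10.8 and 11.99. The fitted value 11.230 of Ref. [7] falls in this interval.

A neighborhood of the VBS point thus divides into three parts.

- **$\theta<\theta_{vbs}$.** The correlations alternate in sign at all distances and decay as $n^{-1/2}e^{-n/\xi}$. The correlation length has infinite slope at the VBS point:
$$\xi^{-1}=\ln3-\sqrt{c_0|\delta\theta|}+O(\delta\theta).$$
- **$\theta=\theta_{vbs}$.** The two branch points merge into a pole, which removes the factor $n^{-1/2}$.
- **$\theta>\theta_{vbs}$.** The correlations are incommensurate, with envelope $n^{-1/2}e^{-n/\xi}$. Here $\xi^{-1}=\mu$ has finite slope, and
$$\pi-q=\sqrt{c_0\,\delta\theta}\,\big[1+O(\delta\theta)\big].$$

These are the properties of a disorder point of the first kind, with $\sigma=1/2$ exactly. The branch-point structure proposed in Refs. [5,6] is derived in (V.2).

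Among all isotropic perturbations of range $b$, the equation $d(V)=0$ defines an analytic disorder surface with tangent plane $\Lambda(V)=0$. As an example, take

$$\sum_j\big[\mathbf S_j\cdot\mathbf S_{j+1}+\alpha(\mathbf S_j\cdot\mathbf S_{j+1})^2+J_2\,\mathbf S_j\cdot\mathbf S_{j+2}\big].$$

For $V=\mathbf S_1\cdot\mathbf S_3$, the transverse terms in (II.1) vanish and the longitudinal term is the string correlation $-\frac49$. So $\Lambda=12-\frac49=\frac{104}9$. The disorder line studied in Ref. [8] therefore passes through the VBS point as

$$\alpha=\tfrac13-\tfrac{13}9J_2+O(J_2^2).$$

The result is local in the couplings. We have not estimated the size of the neighborhood, and we make no statement about the Lifshitz point. The constant $v$ is bounded but not evaluated in closed form. We have also not determined the sign of the finite slope of $\xi$ above $\theta_{vbs}$, so the strict minimum reported in Ref. [3] is established only from the commensurate side.
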